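\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cro}{cr}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\bH{\mathbb H}
\newcommand\cM{\mathcal M}
\newcommand\cS{\mathcal S}
\newcommand\hf{\tfrac12}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}
\title{On the Dimension of the Supersingular Locus in Hilbert-Siegel Modular Varieties with Iwahori Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the supersingular locus of the Hilbert-Siegel modular variety of genus $g$ with Iwahori level structure at an odd unramified prime.
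For even $g$, we determine its dimension over every totally real field.
The case of $\Q$ is due to G\"ortz-Yu \cite{GY12}.
A prime of odd residue degree $f$ contributes the minimum of $(f(g-1)+1)/2$ and $g(g+2)/4$ to the codimension, and a prime of even residue degree contributes nothing.
For odd $g$, we determine the contribution when $f\geq (g+3)/2$ and bound it otherwise.
\end{abstract}

\section{Introduction}
\label{introduction}

The special fiber of a Shimura variety of PEL type is stratified by the isogeny class of the $p$-divisible group.
For symplectic groups, the closed stratum is the supersingular locus.
At hyperspecial level its dimension is known, by Li-Oort \cite{LO98} in the Siegel case and by Hamacher \cite{Hamacher15} for all Newton strata of PEL type.
At Iwahori level there is no such formula.
The projection to hyperspecial level has fibers of varying dimension, and the supersingular locus need not be equidimensional.

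Let $F$ be a totally real field of degree $d$, and let $p$ be an odd prime unramified in $F$.
Fix $g\geq 1$ and set $N=g(g+1)/2$.
Let $\cM$ be the geometric special fiber of the Hilbert-Siegel moduli space of genus $g$ for $F$ with Iwahori level structure at $p$ (cf.\ \cite[Chapter 6]{RZ96}).
It parametrizes polarized chains of abelian varieties of dimension $dg$ with an action of $\mathcal O_F$, and $\dim\cM=dN$ by \cite{Gortz03}.
Let $\cS\subseteq \cM$ be the supersingular locus.

The dimension of $\cS$ is governed by affine Deligne-Lusztig varieties (cf.\ \cite{Rapoport05}).
Let $L$ be the completed maximal unramified extension of $\Q_p$, with Frobenius $\sigma$.
For $f\geq 1$, let $G=\Res_{\Q_{p^f}/\Q_p}\PGSp_{2g}$, and let $I\subset G(L)$ be a $\sigma$-stable Iwahori subgroup.
Let $\mu$ be the cocharacter which is the non-zero minuscule coweight on each of the $f$ factors.
Let $\Adm(\mu)$ be the admissible set, and let $b$ be a lift of its element of length $0$.
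We put
$$X(\mu,b)=\{hI\mid h^{-1}b\sigma(h)\in I\Adm(\mu)I\},\qquad \gamma(g,f)=fN-\dim X(\mu,b).$$
Then the codimension of $\cS$ in $\cM$ is $\sum_{\mathfrak p\mid p}\gamma(g,f_{\mathfrak p})$, where $f_{\mathfrak p}$ is the residue degree of $\mathfrak p$ (see \S\ref{application}).

In \cite{GY12}, G\"ortz and Yu treated $F=\Q$.
They proved that $\gamma(g,1)=g/2$ for even $g$, and that $(g+1)/2\le\gamma(g,1)\le g$ for odd $g$.
The case $g=3$ was studied further by Hartwig \cite{Hartwig11}.
In \cite{GHR22}, G\"ortz, He and Rapoport determined when a basic locus has the same dimension as the special fiber.
In our setting, their criterion says that $\gamma(g,f)=0$ exactly when $f$ is even.
He-Yu \cite{HY21} and Sadhukhan \cite{Sadhukhan21} obtained dimension formulas for general quasi-split groups under regularity assumptions on $\mu$.
Our $\mu$ is singular for every $g\geq 2$.

To our knowledge, no formula has been proved or proposed for odd $f\geq 3$.
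The method of \cite{GY12} bounds $\cS$ by the locus of $p$-rank $0$.
For $f\geq 2$ this gives no information, because that locus contains irreducible components of $\cM$ (cf.\ \cite{Hartwig15}).
Our main result solves the problem in even genus.

\begin{theo}[cf.\ Theorem \ref{main theo} and Corollary \ref{main coro}]
\label{thm even}
Assume that $g$ is even.
For every odd $f$, we have
$$\gamma(g,f)=\min\left\{\frac{f(g-1)+1}{2},\ \frac{g(g+2)}{4}\right\}.$$
Consequently,
$$\dim\cS=\frac{dg(g+1)}{2}-\sum_{\mathfrak p\mid p,\ f_{\mathfrak p}\text{ odd}}\min\left\{\frac{f_{\mathfrak p}(g-1)+1}{2},\ \frac{g(g+2)}{4}\right\}.$$
\end{theo}

So the codimension grows linearly in $f$ up to $f\approx g/2$ and is constant afterwards; see Table \ref{values}.
The stable value is $N-\lfloor g^2/4\rfloor$, the codimension of the supersingular locus in the moduli space of principally polarized abelian varieties of dimension $g$.
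The same value appears in odd genus.

\begin{table}[htbp]
\centering
$\begin{array}{|c|ccccc|}
\hline
 & f=1 & f=3 & f=5 & f=7 & f=9\\
\hline
g=2 & 1 & 2 & 2 & 2 & 2\\
g=4 & 2 & 5 & 6 & 6 & 6\\
g=6 & 3 & 8 & 12 & 12 & 12\\
g=8 & 4 & 11 & 18 & 20 & 20\\
\hline
\end{array}$
\caption{Values of $\gamma(g,f)$}
\label{values}
\end{table}

\begin{theo}[cf.\ Theorem \ref{main theo}]
\label{thm odd}
Assume that $g$ and $f$ are odd.
If $f\geq (g+3)/2$, then $\gamma(g,f)=(g+1)^2/4$.
Otherwise,
$$\frac{f(g-1)}{2}+1\le \gamma(g,f)\le \frac{f(g-1)}{2}+\frac{g+1}{2}.$$
\end{theo}

We do not determine the exact value in the last case.
For $f=1$, these bounds are those of \cite{GY12}.

To prove the theorems, we cut $X(\mu,b)$ by Iwahori orbits and move the pieces by the $\sigma$-centralizer of $b$.
This technique is due to G\"ortz-Haines-Kottwitz-Reuman \cite{GHKR06,GHKR10}; for its use at hyperspecial level, see \cite{Nie22} and \cite{Shimada26}.
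It expresses $\gamma(g,f)$ as the least cost of a closed folded gallery with $f$ steps.
Our contribution is to carry out this minimization.
We read a gallery as a motion of $2g$ particles on a circle, two of each of $g$ colors.
If the two particles of a color ever meet, then the oddness of $f$ forces them to travel halfway around the circle, at a cost of about $g/4$.
If they never meet, the color costs about $1/2$ in each of the $f$ steps.
The second assertion is the main point.
We prove it by switching paths, a device familiar from the theory of monotone subsequences (cf.\ \cite{Greene74}).

Here is the plan of the paper.
In \S\ref{preliminaries}, we reduce the problem to galleries.
In \S\ref{particles}, we introduce the particles and estimate the cost of the colors whose particles meet.
In \S\ref{routes}, we estimate the cost of a single step.
In \S\ref{formula}, we combine the two estimates and construct the galleries which give the opposite bounds.

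\section{Preliminaries}
\label{preliminaries}

\subsection{Notation}
\label{notation}
Set $\bH=\hf+\Z$.
We realize the affine Weyl group $W_a$ of $\PGSp_{2g}$ as the group of permutations $w$ of $\bH$ such that $w(-a)=-w(a)$ and $w(a+2g)=w(a)+2g$.
For $0\le i\le g$, the simple reflection $s_i$ exchanges $P-\hf$ and $P+\hf$ for all $P\equiv\pm i \pmod{2g}$.
We have $ws_i<w$ if and only if $w(i-\hf)>w(i+\hf)$ (cf.\ \cite[\S8.4]{BB05}).
Let $\tau(a)=a+g$ and ${}^\tau w=\tau w\tau^{-1}$.
Then ${}^\tau s_i=s_{g-i}$, and $\tau^2$ centralizes $W_a$.

Put
$$A=\{u\in W_a\mid |u(a)-a|\le g\text{ for all }a\in\bH\}.$$
By Kottwitz-Rapoport \cite{KR00}, the admissible set of the minuscule coweight is $A\tau$.
Thus the maximal elements of $A$ for the Bruhat order are those with $|u(a)-a|=g$ for all $a$, and they have length $N$.
The set $A$ is stable under $u\mapsto u^{-1}$ and $u\mapsto{}^\tau u$.
For $u\in A$, we write $c(u)=N-\ell(u)$.

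The next lemma is a form of the known bound for the dimension of $p$-rank strata (cf.\ \cite{GY12}, \cite{Hamacher14}).

\begin{lemm}
\label{p-rank}
Let $u\in A$.
At least $g-2c(u)$ classes $a\in\bH/2g\Z$ satisfy $u^{-1}(a)=a+g$.
\end{lemm}
\begin{proof}
Choose a maximal element $v\geq u^{-1}$ of $A$.
By the chain property of the Bruhat order, $v^{-1}u^{-1}$ is a product of $c(u)$ reflections.
A reflection moves the points of at most four classes.
So $|u^{-1}(a)-a|=g$ on at least $2g-4c(u)$ classes.
The map $a\mapsto -a$ exchanges the two signs of $u^{-1}(a)-a$.
\end{proof}

Define the {\it color} $\kappa(a)$ of $a\in\bH$ by
$$\kappa(a)=g/2-a\quad(0<a<g),\qquad \kappa(a+g)=\kappa(a).$$
The $g$ colors are $\frac{g-1}{2},\frac{g-3}{2},\ldots,-\frac{g-1}{2}$, and $\kappa(-a)=-\kappa(a)$.
We write $a\succ a'$ if $(\kappa(a),a)>(\kappa(a'),a')$ lexicographically.
This order is preserved by $\tau$ and reversed by $a\mapsto -a$.
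The translation $\theta\colon a\mapsto a+4g\kappa(a)$ lies in $W_a$ and commutes with $\tau$.
For any $z\in W_a$ and all sufficiently large $M$, we have
\begin{equation}
\label{far}
\theta^Mzs_i<\theta^Mz\iff z(i-\hf)\succ z(i+\hf).
\end{equation}

\subsection{Iwahori Orbits}
\label{orbits}
We regard $X(\mu,b)$ as a perfect subscheme of the Witt vector affine flag variety \cite{Zhu17}.
Set $\sigma'=\Ad(b)\circ\sigma$.
It preserves $I$.
With a suitable numbering of the factors, it acts on the affine Weyl group $W_a^f$ of $G$ by
$$\sigma'(x_1,\ldots,x_f)=({}^\tau x_2,\ldots,{}^\tau x_f,{}^\tau x_1).$$
For $\mathbf u\in A^f$ and $x$ in the Iwahori-Weyl group of $G$, put
$$X_{\mathbf u}^x=\{hI\in IxI/I\mid h^{-1}\sigma'(h)\in I\mathbf uI\}.$$
These locally closed subsets form a partition of $X(\mu,b)$.

\begin{lemm}[cf.\ \cite{GHKR10}]
\label{Lang}
We have $\dim X_{\mathbf u}^x=\dim\bigl(I\sigma'(x)I/I\cap xI\mathbf uI/I\bigr)$, where $\dim\emptyset=-\infty$.
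\end{lemm}
\begin{proof}
Let $\bar I$ be the quotient of $I$ by a $\sigma'$-stable congruence subgroup which acts trivially on $IxI/I$ and $I\sigma'(x)I/I$.
The preimage of $X_{\mathbf u}^x$ in $\bar I$ under $i\mapsto ixI$ equals the preimage of the right-hand side under $i\mapsto i^{-1}\sigma'(i)\sigma'(x)I$.
The Lang map of the connected group $\bar I$ is finite and surjective.
The two orbit maps are surjective with fibers of the same dimension, since $\ell(x)=\ell(\sigma'(x))$.
\end{proof}

Write $x=\omega x'$ with $\ell(\omega)=0$ and $x'\in W_a^f$.
The intersection in Lemma \ref{Lang} is empty unless $\sigma'(\omega)=\omega$, and in that case it is a translate of the one for $x'$.
So it is enough to consider $x\in W_a^f$.

\subsection{Folded Galleries}
\label{galleries}
A {\it gallery} of type $(s_{i_1},\ldots,s_{i_l})$ is a sequence $z_0,\ldots,z_l$ in $W_a$ such that each $1\le j\le l$ is one of the following:
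\begin{itemize}
\item a {\it crossing}, that is, $z_j=z_{j-1}s_{i_j}$;
\item a {\it fold}, that is, $z_j=z_{j-1}$ and $z_j(i_j-\hf)\succ z_j(i_j+\hf)$.
\end{itemize}
A {\it loop} $\Gamma$ consists of $u_1,\ldots,u_f\in A$, a reduced word for each $u_t$, and a gallery whose type is the concatenation of these words and which satisfies $z_l=\tau^fz_0\tau^{-f}$.
The part belonging to $u_t$ is the $t$-th {\it step}.
Let $\cro(\Gamma)$ be the number of crossings, and set
$$\Theta(\Gamma)=2\sum_{t=1}^fc(u_t)+\cro(\Gamma).$$
This integer is even, because $\ell(z_l)=\ell(z_0)$.

\begin{prop}
\label{loops}
The minimum of $\Theta(\Gamma)$ over all loops is $2\gamma(g,f)$.
\end{prop}
\begin{proof}
Call a gallery or a loop {\it standard} if it satisfies the definition with $>$ in place of $\succ$.
Given a point of $IyI/I$, the points in relative position $s_i$ to it form an affine line.
If $ys_i>y$, this line lies in $Iys_iI/I$.
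If $ys_i<y$, one of its points lies in $Iys_iI/I$ and the others lie in $IyI/I$.
Hence, for a single factor, $Iy'I/I\cap yIuI/I$ is a disjoint union of non-empty pieces indexed by the standard galleries from $y$ to $y'$ whose type is a given reduced word for $u$.
The dimension of a piece is $\ell(u)$ minus the number of crossings which lower the length (cf.\ \cite{Deodhar85}, \cite{GHKR06}).

By Lemma \ref{Lang}, $\dim X^x_{\mathbf u}$ is computed by $f$ such galleries, the $t$-th of which runs from $x_t$ to ${}^\tau x_{t+1}$, where $x_{f+1}=x_1$.
Conjugating the $t$-th gallery by $\tau^{t-1}$ and concatenating, we obtain a standard loop starting at $x_1$.
Every standard loop arises in this way, and exactly half of its crossings lower the length.
Therefore $\dim X(\mu,b)$ is the maximum of $fN-\hf\Theta$ over the standard loops.

By \eqref{far}, multiplication by $\theta^M$ with $M\gg0$ turns a loop into a standard loop with the same $\Theta$.
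Conversely, suppose that $\dim X_{\mathbf u}^x=\dim X(\mu,b)$.
The translation $(\theta,\ldots,\theta)$ is the image of $\chi(p)$ for a $\sigma'$-invariant cocharacter $\chi$.
Since $\chi(p)$ is fixed by $\sigma'$, we have
$$\chi(p)^MX_{\mathbf u}^x\subseteq\bigcup_{y\le x}X_{\mathbf u}^{\theta^My}.$$
So for every $M$ there is a standard loop with $\Theta=2\gamma(g,f)$ whose terms have the form $\theta^Mz_j$ with $\ell(z_j)\le\ell(x)+fN$.
This bound does not depend on $M$.
For $M\gg0$, the $z_j$ form a loop by \eqref{far}.
\end{proof}

\section{Colors and Particles}
\label{particles}
In this section and the next, we assume that $f$ is odd and fix a loop $\Gamma$ with $l>0$.
We extend it to all $j\in\Z$ by $z_{j+l}={}^\tau z_j$ and $i_{j+l}=g-i_j$.

\subsection{Active Colors}
\label{active}
We call $j$ the {\it time}.
At time $j$, the {\it position} $a\in\bH$ carries the {\it label} $z_j(a)$ and the color $\kappa(z_j(a))$.
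Each color occupies two classes of positions modulo $2g$, and the positions $a$ and $-a$ carry opposite colors.

A {\it vertex} is a pair $(j,P)$ of integers with $P\equiv\pm i_j\pmod{2g}$.
It takes place between the times $j-1$ and $j$, and it involves the positions $P\pm\hf$.
Distinct vertices with the same $j$ involve disjoint positions.
If $j$ is a crossing, the two labels are exchanged.
If $j$ is a fold, they stay, and the left one is the greater for $\succ$.
The vertex is {\it monochrome} if the two colors agree, and {\it mixed} otherwise.
It is {\it axial} if $g\mid P$, or equivalently if its two positions are opposite modulo $2g$.
Thus a monochrome vertex is axial if and only if its color is $0$.

We give {\it weight} $2$ to axial vertices and weight $1$ to the others.
All counts are taken modulo translation by $2g$ and, unless a step is specified, over one period $1\le j\le l$.
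The vertices with a given $j$ have total weight $2$, so the crossing vertices have total weight $2\cro(\Gamma)$.

A color is {\it active} if it occurs at a monochrome vertex.
Let $r$ be the number of active colors and let $e=g-r$.
Let $\epsilon\in\{0,1\}$ be the parity of $r$.
A color $k$ is active if and only if $-k$ is.
Hence $\epsilon=1$ exactly when $g$ is odd and the color $0$ is active.

For a color $k$, list its positions at time $j$ as $\cdots<a^k_i(j)<a^k_{i+1}(j)<\cdots$.
We choose the indices so that $a^k_i(j)$ follows its label at a mixed crossing and is unchanged otherwise.
Note that $a^k_{i+2}(j)=a^k_i(j)+2g$.

\begin{lemm}
\label{drift}
Let $k$ be a color.
\begin{enumerate}[(1)]
\item We have $a^k_{i+1}(j+l)=a^k_i(j)+g$.
\item If $k$ is active, there are at least two monochrome crossings of color $k$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $\beta$ be a label of color $k$.
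Then
\begin{equation}
\label{glide}
z_{j+l}^{-1}(\beta+g)=z_j^{-1}(\beta)+g,\qquad z_{j+l}^{-1}(\beta)=z_j^{-1}(\beta+g)-g.
\end{equation}
The difference between $a^k_0(j)+a^k_1(j)$ and $z_j^{-1}(\beta)+z_j^{-1}(\beta+g)$ does not depend on $j$.
By \eqref{glide}, the first sum therefore has period $l$.
On the other hand, $a^k_{i+\delta}(j+l)=a^k_i(j)+g$ for some $\delta$ and all $i$.
Adding these equalities for $i=0,1$ gives $\delta=1$.

For (2), set $D(j)=z_j^{-1}(\beta+g)-z_j^{-1}(\beta)$.
The labels of color $k$ increase from left to right if and only if $0<D(j)<2g$.
This fails just before or just after a monochrome vertex.
Since $D(j+l)=2g-D(j)$ by \eqref{glide}, there is $j$ with $D(j)<0$ and $D(j+l)>2g$.
In between, $D$ jumps from $-1$ to $1$ and from $2g-1$ to $2g+1$.
Each jump is a monochrome crossing.
\end{proof}

\subsection{Particles and Faults}
\label{faults}
Let $k$ be active.
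Suppose that the last monochrome vertex of color $k$ before time $j$ involves $a^k_i$ and $a^k_{i+1}$.
The parity of $i$ is well-defined.
We call $a^k_{i'}(j)$ {\it negative} if $i'\equiv i\pmod 2$, and {\it positive} otherwise.
Positions of inactive color are {\it neutral}.
The position $a+g$ at time $j+l$ has the same color and sign as $a$ at time $j$.

A vertex is a {\it swap} if it is a mixed crossing, or if it is monochrome and its left position is positive just before it.
Every other vertex is a {\it bounce}.
Put a {\it particle} on each position.
Let the two particles at a swap exchange their positions, and let all other particles stay.
After a monochrome vertex the left position is always negative, so each particle keeps its color and its sign.
Modulo $2g$, an active color has one positive and one negative particle.

We say that a particle is {\it heavier} than another if it has a greater color, or if the colors agree, the first is negative and the second is positive.
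By construction,
\begin{equation}
\label{bounce}
\text{at a bounce, the left particle is heavier than the right one.}
\end{equation}

A {\it fault} is a move of a positive particle to the left, or a move of a non-positive particle to the right.
It has the weight of its vertex, and one swap may give two faults.
Let $Y_t$ be the total weight of the faults in the $t$-th step.
We put
$$v_t=2c(u_t)+\hf Y_t.$$

\begin{lemm}
\label{travel}
In one period, a positive (resp.\ negative) particle takes part in an odd number $s$ of monochrome swaps, and its position changes by $sg$ (resp.\ $-sg$).
\end{lemm}
\begin{proof}
A positive particle at $a^k_i(0)$ arrives at $a^k_{i+s}(l)$.
By Lemma \ref{drift} (1), $a^k_{i+1}(l)$ is positive.
So $s$ is odd and $a^k_{i+s}(l)=a^k_{i+s-1}(0)+g=a^k_i(0)+sg$.
A negative particle arrives at $a^k_{i-s}(l)$, and the same argument applies.
\end{proof}

\begin{prop}
\label{global}
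We have $\Theta(\Gamma)\geq \hf\bigl(r(g+2)+\epsilon\bigr)+\sum_{t=1}^fv_t$.
\end{prop}
\begin{proof}
Consider a positive particle of color $k$.
By Lemma \ref{travel}, the weight of its right moves exceeds that of its left moves by $s(g+1)$.
The monochrome swaps contribute $s$ to this difference if $k\neq0$, and $2s$ if $k=0$.
So the mixed crossings contribute at least $g$, or $g-1$ if $k=0$.

Each mixed crossing moves exactly one particle to the right, and faults occur only at mixed crossings.
Hence the mixed crossings have total weight at least $rg-\epsilon+\sum_t Y_t$.
The monochrome crossings have total weight at least $2r+2\epsilon$ by Lemma \ref{drift} (2).
Thus $2\cro(\Gamma)\geq r(g+2)+\epsilon+\sum_t Y_t$.
\end{proof}

\subsection{Heights}
\label{heights}
A fault is {\it soft} if it moves a neutral particle to the right across a negative one.
Such a vertex is not axial, so its weight is $1$.
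Let $S_{t,k}$ be the number of soft faults in the $t$-th step whose negative particle has color $k$.
Put $S_t=\sum_kS_{t,k}$, so that $S_t\le Y_t$.

Set $h^k_j(a)=i$ if $a=a^k_i(j)$, and $h^k_j(a)=i+\hf$ if $a^k_i(j)<a<a^k_{i+1}(j)$.
The {\it height} $H_j(a)$ is the sum of $h^k_j(a)$ over the inactive colors $k$.
By Lemma \ref{drift} (1),
\begin{equation}
\label{height}
H_j(a+2g)=H_j(a)+2e,\qquad H_{j+l}(a+g)=H_j(a)+e.
\end{equation}
The height of a particle changes only when it is swapped with a neutral particle.
It then rises by $1$ if the particle moves right, and drops by $1$ if it moves left.
Also, $H_j(a+1)-H_j(a)$ is half the number of neutral particles among the two at $a$ and $a+1$.

\begin{lemm}
\label{soft}
For every active color $k$, we have $\sum_tS_{t,k}\geq e$.
\end{lemm}
\begin{proof}
By Lemma \ref{travel} and \eqref{height}, the height of a negative particle of color $k$ drops by $se$ in one period.
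It drops only at soft faults.
\end{proof}

\section{Faults in a Single Step}
\label{routes}
We now fix $t$ and consider only the times of the $t$-th step.
Set
$$m=m_t=e-2c(u_t),\qquad\text{so that}\qquad v_t=e-m+\hf Y_t.$$
We show that $Y_t$ grows quadratically with $m$.

\subsection{Wires and Routes}
\label{wires}
A {\it wire} starts at some position at the beginning of the step, and passes to the other position at every vertex it meets, whether swap or bounce.
The wire starting at $a$ ends at $u_t^{-1}(a)$.
As the word is reduced, at each vertex the wire moving right started to the left of the other one.
In particular, two wires cross at most once.

A wire is {\it fast} if it runs from some $a$ to $a+g$.
By Lemma \ref{p-rank}, there are at least $r+m$ fast wires.
A fast wire never moves left, since the wire crossing it would have displacement greater than $g$.
Hence two fast wires never cross.

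A {\it visit} is a maximal interval of time during which a given fast wire and a given particle have the same position.
At a swap, the wire carries its particle to the right and the visit continues.
At a bounce, the visit ends, and the wire begins a visit to a lighter particle by \eqref{bounce}.
From then on, the first particle stays to the left of the wire, because the wire never moves left.
Therefore
\begin{equation}
\label{later}
\text{a later visit to a particle is made by a wire starting further left.}
\end{equation}

To each fast wire we attach a {\it route}, which is a sequence of visits $V_0,V_0',V_1,V_1',\ldots$ defined as follows:
\begin{itemize}
\item $V_0$ is the first visit made by the wire;
\item if the particle of $V_i$ is not positive, then $V_i'=V_i$;
\item if it is positive, then $V_i'$ is the last visit to this particle before $V_i$;
\item $V_{i+1}$ is the visit following $V_i'$ on the wire of $V_i'$.
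\end{itemize}
The particles become strictly lighter, so the process stops.
The route is {\it lost} if some $V_i'$ does not exist.
It is {\it complete} if some $V_q'$ is the last visit made by its wire.
A complete route begins and ends on non-positive particles.

We view a complete route as a path in space and time.
If the particle of $V_i$ is not positive, the path follows it from the beginning to the end of $V_i$.
If it is positive, the path follows it {\it backwards} in time, from the beginning of $V_i$ to the end of $V_i'$.
The path then crosses a bounce to reach $V_{i+1}$.
The {\it faults of the route} are the faults made by these particles while they are followed.
Apart from the bounces, they are exactly the moves of the path to the right.

\begin{lemm}
\label{complete}
There are at least $m$ complete routes.
Modulo $2g$, they start on distinct particles, end on distinct particles, and all their faults are distinct.
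\end{lemm}
\begin{proof}
The rules $V_i\mapsto V_i'$ and $V_i'\mapsto V_{i+1}$ are injective, and the second never gives the first visit of a wire.
So distinct routes have no $V_i$ in common, and a fault of a route determines the corresponding $V_i$.
The construction commutes with translation by $2g$, which gives the second assertion.
A lost route stops at the earliest visit to a positive particle.
Hence at most $r$ routes are lost.
\end{proof}

\begin{lemm}
\label{length}
Consider a complete route.
Let $y$ be the number of its faults and $h$ the number of non-positive particles on it.
Let $\rho$ be the number of right moves made by positive particles while they are followed.
Then
$$y\geq g+1-h+\rho.$$
Moreover, the $h$ non-positive particles have strictly decreasing colors.
In particular, $y\geq1$.
\end{lemm}
\begin{proof}
Define the {\it progress} of a point on a fast wire as its position minus the starting position of the wire.
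It is $0$ at the beginning of $V_0$ and $g$ at the end of $V_q'$.
It rises by $1$ at each of the $q$ bounces, and at each fault of a non-positive particle.
Suppose that the particle of $V_i$ is positive, and makes $y_i$ left moves and $\rho_i$ right moves between $V_i'$ and $V_i$.
By \eqref{later}, the progress changes by at most $y_i-\rho_i-1$ from the beginning of $V_i$ to the end of $V_i'$.
There are $q+1-h$ such $i$.
Hence $g\le q+y-\rho-(q+1-h)$.
The second assertion holds because neither of two non-positive particles of the same color is heavier than the other.
\end{proof}

\subsection{The Quadratic Bound}
\label{quadratic}

\begin{prop}
\label{local}
Assume that $m\geq1$.
Then $Y_t\geq\lceil m^2/2\rceil$.
If $e$ is odd, then $Y_t\geq\lceil m^2/2\rceil+m$.
\end{prop}
\begin{proof}
Choose $m$ complete routes.
If one of them starts with color $k$ and ends with color $k'$, then $h\le k-k'+1$.
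By Lemma \ref{length},
\begin{equation}
\label{ends}
y\geq (g/2-k)+(g/2+k').
\end{equation}
By Lemma \ref{complete}, each color occurs at most twice as $k$ and at most twice as $k'$.
So the sum of either bracket over the $m$ routes is at least the sum of the first $m$ terms of $\frac12,\frac12,\frac32,\frac32,\frac52,\ldots$, which is $\hf\lceil m^2/2\rceil$.
This gives the first bound.

Let $e$ be odd.
Then $g$ is odd and the color $0$ is inactive.
By \eqref{later}, a complete route ends at least $g$ to the right of its starting position.
So it passes an axial vertex from left to right.
If it does so at a fault, this fault has weight $2$.
Otherwise it does so at a bounce, where the color jumps from some $k''>0$ to $-k''$.
In that case $k>0>k'$ and the route omits the color $0$, so \eqref{ends} improves by $1$.
In both cases, the weight of the faults of the route exceeds the right-hand side of \eqref{ends} by at least $1$.
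\end{proof}

\subsection{Routes with Soft Faults}
\label{soft routes}
Near $f=g/2$, we also have to compare the faults given by Proposition \ref{local} with those given by Lemma \ref{soft}.

\begin{lemm}
\label{only soft}
Assume that all faults of some complete route are soft.
Then some negative particle passes neutral particles at least $e+1$ times in the same direction during the step.
In particular, $Y_t\geq e+1$.
\end{lemm}
\begin{proof}
We say that the route {\it meets} a negative particle when it follows that particle, or passes it in a soft fault.
At most $e$ of the particles on the route are neutral.
By Lemma \ref{length}, there are at least $h-e+y\geq r+1+\rho$ meetings.
Group them by color, and order each group along the route.
We obtain at least $\rho+1$ pairs of consecutive meetings of the same color.

In such a pair, the route meets a particle $\pi$ and then its translate $\pi+2gi$ for some $i\in\Z$.
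Just after the first meeting, the path is to the right of $\pi$.
If $i\le0$, it is to the left of $\pi$ just before the second.
The path can get from the right of $\pi$ to its left only by retracing a right move of a positive particle across $\pi$.
Distinct pairs require distinct such moves.
Hence $i\geq1$ for some pair.
At least one of the two meetings of this pair is a soft fault, since the route follows at most one negative particle of each color.

Let $H'$ and $H''$ be the heights of the path at the first and the second meeting.
By assumption, the height of the path rises only at bounces, by $\hf$ each time it enters or leaves a neutral particle.
There are at most $e$ neutral particles on the route, and one of the two meetings takes place while the path follows one of them.
Thus $H''-H'\le e-\hf$.

When the path follows a negative particle, the two have the same height.
At a soft fault where the path has height $H$, the negative particle goes from $H+\hf$ to $H-\hf$.
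By \eqref{height}, the particle $\pi$ therefore takes two heights during the step whose difference is at least
$$H'-(H''-2ei)+\hf\geq e+1.$$
This proves the first assertion.
Every swap of $\pi$ with a neutral particle gives a fault, whence the second.
\end{proof}

\section{The Dimension Formula}
\label{formula}
Set $T=2\lfloor (g+1)^2/4\rfloor=N+\lceil g/2\rceil$.
In this section we prove the following theorem.

\begin{theo}
\label{main theo}
Let $g,f\geq1$.
\begin{enumerate}[(1)]
\item If $f$ is even, then $\gamma(g,f)=0$.
\item If $f$ is odd and $2f\geq g+3$, then $\gamma(g,f)=\lfloor(g+1)^2/4\rfloor$.
\item If $f$ is odd, $2f\le g+2$ and $g$ is even, then $\gamma(g,f)=\frac{f(g-1)+1}{2}$.
\item If $f$ is odd, $2f\le g+2$ and $g$ is odd, then $1\le\gamma(g,f)-\frac{f(g-1)}{2}\le\frac{g+1}{2}$.
\end{enumerate}
\end{theo}

Part (1) is contained in \cite{GHR22}.
For even $g$ and odd $f$, the value in (2) or (3) is the smaller of the two, so we obtain the formula of Theorem \ref{thm even}.
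As $\Theta$ is even, Theorem \ref{main theo} follows from Proposition \ref{loops} together with Propositions \ref{lower} and \ref{upper} below.

\subsection{Lower Bounds}

\begin{prop}
\label{lower}
Let $f$ be odd and let $\Gamma$ be a loop.
If $2f\le g+2$, then $\Theta(\Gamma)>f(g-1)$.
If $2f\geq g+3$, then $\Theta(\Gamma)\geq T$.
\end{prop}
\begin{proof}
Write $\Theta=\Theta(\Gamma)$.
If $l=0$, then $\Theta=2fN$ and both bounds hold, so let $l>0$.
Since $m^2/4\geq m-1$ and $\lceil m^2/2\rceil\geq m$, Proposition \ref{local} gives
\begin{equation}
\label{basic}
v_t\geq e-1,\qquad\text{and}\qquad v_t\geq e\quad\text{if $e$ is odd}.
\end{equation}
These bounds are trivial when $m_t\le0$.

Assume that $2f\le g+2$.
By Proposition \ref{global} and \eqref{basic},
$$\Theta\geq fr+\hf\epsilon+f(e-1)=f(g-1)+\hf\epsilon.$$
If $g$ is even, then $f(g-1)$ is odd and cannot equal $\Theta$.
If $g$ is odd, then either $\epsilon=1$, or $e$ is odd and \eqref{basic} gives $\Theta\geq fg$.
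This proves the first assertion.

Assume now that $2f\geq g+3$.
If $e$ is odd, then
$$\Theta\geq\hf r(g+2)+\hf(g+3)e=\hf\bigl(g(g+2)+e\bigr)\geq T.$$
So let $e$ be even.
Then $T=\hf(g(g+2)+\epsilon)$, and Proposition \ref{global} becomes
\begin{equation}
\label{difference}
\Theta-T\geq\sum_tv_t-\hf e(g+2).
\end{equation}
This settles the case $e=0$.
For $e\geq2$, it suffices to show that $\Theta-T>-2$, since $\Theta$ and $T$ are even.

We claim that
\begin{equation}
\label{refined}
v_t\geq e-1+\tfrac18S_t.
\end{equation}
As $Y_t\geq S_t$, this holds whenever $\frac38Y_t\geq m-1$, where $m=m_t$ is even.
That inequality is clear for $m\le0$.
For $m\geq4$, it follows from Proposition \ref{local} and $3m^2-16m+16=(3m-4)(m-4)\geq0$.
For $m=2$, it holds unless $Y_t=2$.
In this last case there are two complete routes, each with exactly one fault, and there is no other fault.
Neither fault is soft, by Lemma \ref{only soft} and $e+1\geq3$.
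So $S_t=0$, and \eqref{refined} follows from \eqref{basic}.

By Lemma \ref{soft}, we have $\sum_tS_t\geq re$.
Hence \eqref{difference} and \eqref{refined} give
$$\Theta-T\geq\hf(g+3)(e-1)+\tfrac18re-\hf e(g+2)=-\tfrac32+\tfrac18r(e-4).$$
This exceeds $-2$ unless $e=2$ and $r\geq2$.

In the remaining case we have $g\geq4$, and hence $f\geq5$.
Let $f_0$ be the number of steps with $c(u_t)=0$.
Such a step has a complete route.
By Lemma \ref{only soft}, either it contains a fault which is not soft, or $S_{t,k}\geq3$ for some $k$.
If $S_{t,k}\geq3$ for exactly $n_k$ values of $t$, then Lemma \ref{soft} gives $\sum_tS_{t,k}\geq\max\{2,3n_k\}\geq2+n_k$.
Therefore $\sum_tY_t\geq2r+f_0$, and
$$\sum_tv_t\geq2(f-f_0)+r+\hf f_0\geq r+\tfrac52.$$
Since $g=r+2$, we obtain $\Theta-T\geq-\frac32$ from \eqref{difference}.
\end{proof}

\subsection{Construction of Loops}
For $J\subsetneq\{0,\ldots,g\}$, let $W_J$ be the finite group generated by the $s_i$ with $i\in J$, and let $w_J$ be its longest element.
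We say that $z\in W_a$ is {\it $J$-sorted} if $z(i-\hf)\succ z(i+\hf)$ for all $i\in J$.
By \eqref{far}, this means that $\theta^Mz$ is the longest element of $\theta^MzW_J$ for $M\gg0$.
Hence $W_J$ contains a unique $J$-sorted element, which we denote by $y_J$.
If $J$ is stable under $i\mapsto g-i$, then ${}^\tau y_J=y_J$.
By a gallery of type $u$, we mean one whose type is a reduced word for $u$.

\begin{lemm}
\label{sorting}
Let $v\le u$ in $W_J$.
There is a gallery of type $u$ from $y_Jv^{-1}$ to $y_J$ with $\ell(v)$ crossings.
Read backwards, it is a gallery of type $u^{-1}$.
\end{lemm}
\begin{proof}
For $w\in W_J$ and $i\in J$, a fold of type $s_i$ is allowed at $y_Jw_Jw$ if and only if $ws_i<w$.
Start at $w=w_Jv^{-1}$ and fold whenever this is allowed.
We arrive at the Demazure product of $w_Jv^{-1}$ and $u$, which is $w_J$ because $v\le u$.
Each crossing raises $\ell(w)$ by $1$.
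The last assertion is clear from the definition of a gallery.
\end{proof}

\begin{prop}
\label{upper}
There exists a loop $\Gamma$ with
\begin{enumerate}[(1)]
\item $\Theta(\Gamma)=0$ if $f$ is even;
\item $\Theta(\Gamma)=T$ if $f\geq3$ is odd;
\item $\Theta(\Gamma)=f(g-1)+1$ if $f$ is odd and $g$ is even;
\item $\Theta(\Gamma)=f(g-1)+g+1$ if $f$ and $g$ are odd.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $J=\{0,\ldots,g-1\}$.
Define $w\in W_J$ by $w(a)=a-g$ for $0<a<g$.
This is a maximal element of $A$.
Take $f$ steps of type $w$ which stay at $y_J$.

(2) Keep $J$ and $w$.
For $0<a<g$, we have
$$y_J(2a-g-\hf)=a,\qquad y_J(2a-g+\hf)=a-g.$$
Let $v$ be the product of the $\lceil g/2\rceil$ commuting reflections $s_{g-1},s_{g-3},\ldots$.
Every $s_i$ with $i\in J$ occurs in $w$, so $v\le w$.
Put $u=y_J^{-1}\cdot{}^\tau(y_Jv)$.
The formulas above give
$$u(2a-\hf)=2a-\hf-g,\qquad u(2a+\hf)=2a+\hf+g\qquad(0<a<g).$$
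So $u$ is a maximal element of $A$.
Go from $y_Jv$ to $y_J$ in a step of type $w$ by Lemma \ref{sorting}.
Stay there for $f-2$ steps of type $w$.
Then go to $y_Ju={}^\tau(y_Jv)$ in a step of type $u$ without folds.
This loop has $\Theta=\lceil g/2\rceil+N=T$.

(3) Let $g=2n$ and $J=\{0,\ldots,g\}\setminus\{n\}$, so that ${}^\tau y_J=y_J$.
The element $w_J$ reverses the intervals $(-n,n)$ and $(n,3n)$.
It has length $2n^2=N-n$ and moves each point by at most $g-1$.
Hence $w_J$, $w_Js_n$ and $s_nw_J$ lie in $A$, with $c=n$, $n-1$ and $n-1$ respectively.
We can go from $y_J$ to $y_Js_n$ in a step of type $w_Js_n$ with one crossing, and return in a step of type $s_nw_J$ with one crossing.
Do this $(f-1)/2$ times, and add a step of type $w_J$ which stays at $y_J$.
Then $\Theta=(f-1)(2n-1)+2n=f(g-1)+1$.

(4) Let $g=2n+1$.
If $f=1$, take $J=\{1,\ldots,g-1\}$ and a step of type $w_J$ which stays at $y_J={}^\tau y_J$.
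Then $\Theta=2c(w_J)=2g$.

If $f\geq3$, let $J=\{0,\ldots,g\}\setminus\{n+1\}$ and $J'=J\setminus\{n\}$, so that ${}^\tau y_{J'}=y_{J'}$.
The element $w_J$ reverses $(-n-1,n+1)$ and $(n+1,3n+1)$.
It lies in $A$ and has length $(n+1)^2+n^2=N-n$.
In $y_{J'}$, the positions $\pm(n+\hf)$ carry the labels $\pm g/2$ of color $0$, and the other $2n$ colors lie between them in decreasing order.
Hence $y_J=y_{J'}s_ns_{n-1}\cdots s_0$.
By Lemma \ref{sorting}, we can go from $y_{J'}$ to $y_J$, stay there for $f-2$ steps, and return, all in steps of type $w_J$.
Then $\Theta=2fn+2(n+1)$, as required.
\end{proof}

\subsection{The Supersingular Locus}
\label{application}
We return to the notation of \S\ref{introduction}.

\begin{coro}
\label{main coro}
We have $\dim\cS=dN-\sum_{\mathfrak p\mid p}\gamma(g,f_{\mathfrak p})$.
In particular, Theorem \ref{main theo} determines $\dim\cS$ if $g$ is even, or if every odd $f_{\mathfrak p}$ is at least $(g+3)/2$.
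\end{coro}
\begin{proof}
The group of the moduli problem is unramified over $\Q_p$, with adjoint group $\prod_{\mathfrak p}\Res_{F_{\mathfrak p}/\Q_p}\PGSp_{2g}$, and $\cS$ is its basic locus.
By the uniformization theorem \cite[Theorem 6.30]{RZ96}, $\dim\cS$ is the dimension of the reduced basic Rapoport-Zink space.
By Dieudonn\'e theory and \cite{KR00}, the perfection of this space is the variety $X(\mu,b)$ for that group (cf.\ \cite[\S3]{Zhu17}, \cite{GHR22}).

Lemma \ref{Lang} and the paragraph after it hold for any unramified group.
Together with the decomposition by galleries, they express $\dim X(\mu,b)$ in terms of the affine Weyl group, its automorphism $\sigma'$ and its subset $\Adm(\mu)b^{-1}$.
These data are products over $\mathfrak p$ of the data of \S\ref{orbits}.
Hence $\dim\cS=\sum_{\mathfrak p}\bigl(f_{\mathfrak p}N-\gamma(g,f_{\mathfrak p})\bigr)$.
\end{proof}

\end{document}
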